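\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\CS}{C_{\mathcal S}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}

\title[The dichotomy for invariant quasi-graphs]{A short proof of the dichotomy for invariant quasi-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study skew products $(Tx,g_x(t))$ over an expanding circle map that act as the identity in the fibre around finitely many periodic orbits and expand the fibre elsewhere. Walkden and Withers showed that the invariant graph either has a dense set of vertical jumps or is as smooth as the dynamics. We give a short elementary proof of this dichotomy, including the existence of the graph, with no inducing, no distortion estimate and no invariant manifold theory. We also identify a degenerate case that must be added to the original statement when $T$ is an interval map with its endpoints glued.
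\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}

Fix an expanding map $T$ of the circle $X=\RR/\ZZ$ and homeomorphisms $g_x:\RR\to\RR$, $x\in X$. Together they define a skew product $(x,t)\mapsto(Tx,g_x(t))$, whose \emph{invariant graphs} are the solutions of
\begin{equation}\label{inv}
u(Tx)=g_x(u(x)).
\end{equation}
If the fibres are expanded uniformly then there is exactly one bounded solution; Weierstrass functions arise in this way. Such graphs tend to be either rough or far more regular than the general theory guarantees. See \cite{Bedford,HNW} and, more recently, \cite{DGGJ,RS,XZ}.

Walkden and Withers \cite{WW} allowed the expansion to degenerate to the identity over finitely many periodic orbits. The invariant set may then contain vertical segments, as do the bony attractors of Kudryashov \cite{Kud} (see also \cite{RGZ}). The main theorem of \cite{WW} says that if even one of the possible segments collapses to a point, then the invariant set is a graph with the full regularity of the system. The proof there constructs the graph by inducing away from the neutral orbits. It obtains H\"older continuity by bounding infinite products of fibre expansion rates for a full-branched iterate, and smoothness from a stable manifold theorem.

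In this note we replace these steps by three observations.
\begin{itemize}
\item If the iteration for \eqref{inv} is started from a function that is already invariant over the neutral orbits, then it converges absolutely at every point.
\item Because the return map over a neutral orbit is the identity, if $u$ has a limit there then it approaches this limit at a H\"older rate. This rate outweighs a crude bound on the fibre expansion, so no products need to be controlled.
\item The one-line iteration that then gives H\"older continuity of $u$ applies equally to each of its derivatives.
\end{itemize}
The idea of pulling back along an inverse branch that fixes a neutral point is taken from \cite{WW}. Constructing a graph as a limit of pull-backs is standard \cite{Stark}. Differentiating an invariance equation to obtain a contracting linear one is a classical device, both for invariant sections \cite{HPS} and for iterative functional equations \cite{KCG}. The only results that we quote are Poincar\'e recurrence and the fact that a Lipschitz function is the integral of its almost everywhere defined derivative. The genericity and box dimension theorems of \cite{WW} are separate results and are not treated here.

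\subsection{Results}

Let $P\neq\emptyset$ be a finite union of periodic orbits of $T$, and put
\[
R_P=\bigcup_{n\geq0}T^{-n}P,\qquad E=X\setminus R_P .
\]
Throughout, $T$ and $g$ satisfy the hypotheses of \S\ref{family}, which hold for all the skew products considered in \cite{WW}. We first recover \cite[Theorem 1 and Corollary 2]{WW}.

\begin{Thm}\label{exist}
Equation \eqref{inv} has exactly one bounded solution $u$ on $E$. If $\mu$ is a $T$-invariant probability measure with $\mu(R_P)=0$, then every measurable solution equals $u$ $\mu$-a.e. Moreover, $u$ extends to a bounded solution on $X$ with an arbitrarily prescribed value at one point of each orbit in $P$.
\end{Thm}

All limits of $u$ are taken through $E$. The \emph{quasi-graph} $U$ consists of the graph of $u$ over $E$ together with the segments
\[
U_x=\{x\}\times\Big[\liminf_{y\to x}u(y),\ \limsup_{y\to x}u(y)\Big],\qquad x\in R_P .
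\]
We write $|U_x|$ for the length of $U_x$. The dichotomy \cite[Theorems 3 and 5]{WW} is contained in the next two theorems.

\begin{Thm}\label{holder}
Exactly one of the following holds:
\begin{enumerate}
\item $U$ is the graph of an $\al$-H\"older function on $X$;
\item $|U_x|>0$ for all $x\in R_P$;
\item some lift of $T$ maps an interval $[z,z+1]$ into itself, and $u$ extends to an $\al$-H\"older function on $[z,z+1]$ with different values at the two endpoints.
\end{enumerate}
\end{Thm}

Case (3) requires $T$ to be an interval map with its endpoints glued. For every other $T$, and in particular for every expanding covering map, Theorem~\ref{holder} is the dichotomy as stated in \cite{WW}. If the base is taken to be an interval rather than a circle, then the same proof gives (1) or (2) without exception.

\begin{Rem}\label{example}
Case (3) does not appear in \cite{WW}, but it cannot be omitted. Let $\hat T:[0,1]\to[0,1]$ be the piecewise linear map with vertices $(0,0)$, $(\frac13,1)$, $(\frac23,0)$, $(1,1)$, and let $T$ be the induced Markov map of the circle. Put $P=\{0\}$ and
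\[
\gamma(x)=\frac{3+\cos2\pi x}{4},\qquad g_x(t)=\hat T(x)+\frac{t-x}{\gamma(x)}\qquad(0\leq x\leq1).
\]
As $g_0=g_1=\id$, this defines a Lipschitz skew product over the circle, and it belongs to the affine family of \cite[Remark 1.1]{WW}. Its invariant graph is $u(x)=x$, $0<x<1$. Hence $|U_0|=1$ and $|U_{1/3}|=0$, although $\frac13\in R_P$. The step in \cite[Proposition 4.2]{WW} that transfers a two-sided limit from $x$ to $Tx$ fails at a turning point.
\end{Rem}

For an integer $r\geq1$ and $0\leq\beta\leq1$, a map is $C^{r+\beta}$ if it is $C^r$ and, when $\beta>0$, its $r$th derivatives are locally $\beta$-H\"older. As in the proof in \cite[\S6]{WW}, smoothness of $g$ is meant jointly in $(x,t)$.

\begin{Thm}\label{smooth}
Suppose that $T$ is a $C^{r+\beta}$ expanding endomorphism of the circle and that $g$ is $C^{r+\beta}$. Then either $U$ is the graph of a $C^{r+\beta}$ function, or $|U_x|>0$ for all $x\in R_P$.
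\end{Thm}

\subsection{The family of skew products}\label{family}

The map $T$ is continuous, and $X$ is divided into finitely many closed arcs on each of which $T$ is $C^1$ with $|T'|\geq\theta^{-1}>1$. It is locally eventually onto: every non-trivial arc is mapped onto $X$ by some iterate. No Markov property is needed.

Write $g^n_x=g_{T^{n-1}x}\circ\dots\circ g_x$ and $h^n_x=(g^n_x)^{-1}$, and let $\ell(p)$ be the least period of $p\in P$. We fix $0<\al\leq1$ and $\CS\geq1$ and assume the following.
\begin{itemize}
\item[(H1)] $g_p^{\ell(p)}=\id$ for all $p\in P$.
\item[(H2)] $\sup_x\Lip(g_x)<\infty$, and $x\mapsto g_x(t)$ is $\al$-H\"older, uniformly for $t$ in compact sets.
\item[(H3)] For each small $\de>0$ there is $\la_\de\in(0,1)$ such that $\Lip(h^n_x)\leq\CS\la_\de^{\,j}$, where $j$ is the number of $i\in\{0,\dots,n-1\}$ with $d(T^ix,P)\geq\de$.
\item[(H4)] $\limsup_{x\to p}\Lip(g^n_x)\leq\CS$ for all $p\in P$ and $n\geq1$.
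\end{itemize}
The first three conditions are among those listed in \cite[\S1.3]{WW}. In place of (H4), it is assumed there that
\[
\Lip(g^n_x)\leq\CS\prod_{i=0}^{n-1}\la\big(d(T^ix,P)\big)^{-1}
\]
for orbit segments near $P$, where $\log\la$ is H\"older and $\la(0)=1$. Letting $x\to p$ with $n$ fixed gives (H4). Since $T$ is Lipschitz, (H2) also holds for $g^n$, for each fixed $n$.

\section{Properties of the base map}

Clearly $T^{-1}E=E$. The set $R_P$ is dense because $T$ is locally eventually onto. It is countable because $T$ is finite-to-one, so $E$ is also dense.

If $y$ is close to $p\in P$, then $T$ stretches the short arc from $p$ to $y$ monotonically, by a factor of at least $\theta^{-1}$. We can therefore fix a small $\de>0$ such that
\begin{equation}\label{repel}
d(y,P)<\de\quad\Longrightarrow\quad d(y,P)\leq\theta\, d(Ty,P).
\end{equation}
Let $\la=\la_\de$. For $x\in X$ put $d_n=d(T^nx,P)$ and $j_n=\#\{0\leq i<n\mid d_i\geq\de\}$.

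\begin{Lem}\label{sum}
For every $x\in X$ we have $\sum_{n\geq0}\la^{j_n}d_n^\al\leq(1-\la)^{-1}(1-\theta^\al)^{-1}$. If $x\in E$ then $j_n\to\infty$.
\end{Lem}

\begin{proof}
The indices $n$ with $j_n=j$ are consecutive. By \eqref{repel}, $d_n\leq\theta d_{n+1}$ when $n$ and $n+1$ are both among them. As $d_n\leq1$, these indices contribute at most $\la^j/(1-\theta^\al)$ to the sum. If there are infinitely many of them, then they all have $d_n=0$, so $x\in R_P$.
\end{proof}

We shall apply the next lemma to inverse branches of iterates of $T$.

\begin{Lem}\label{iterate}
Let $A\subset\RR$, let $\w:A\to A$ be $\tau$-Lipschitz, let $L>0$, and let $\eta:[0,\infty)\to[0,\infty)$ be non-decreasing. Suppose that $v:A\to\RR$ satisfies, for all $x,y\in A$,
\[
|v(x)-v(y)|\leq\eta(|x-y|)+L|v(\w x)-v(\w y)|
\quad\text{and}\quad
L^n|v(\w^nx)-v(\w^ny)|\to0 .
\]
Then $|v(x)-v(y)|\leq\sum_{i\geq0}L^i\eta(\tau^i|x-y|)$.
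\end{Lem}

\begin{proof}
Apply the inequality $n$ times and let $n\to\infty$.
\end{proof}

\section{Existence of the invariant graph}

\begin{proof}[Proof of Theorem \ref{exist}]
By (H1), the prescribed values determine a solution of \eqref{inv} on $P$. Extend it to a Lipschitz function $\psi:X\to\RR$. The error $\psi(Ty)-g_y(\psi(y))$ is $\al$-H\"older in $y$ and vanishes on $P$, so its modulus is at most $Cd(y,P)^\al$ for some $C$.

Define $u_n(x)=h^n_x(\psi(T^nx))$. With $y=T^nx$, (H3) gives
\[
|u_{n+1}(x)-u_n(x)|=\big|h^{n+1}_x(\psi(Ty))-h^{n+1}_x(g_y(\psi(y)))\big|\leq C\CS\la^{j_n}d_n^\al .
\]
By Lemma~\ref{sum}, $u_n$ converges at every point of $X$ to a bounded function, which equals $\psi$ on $P$. It satisfies \eqref{inv} because $u_n(Tx)=g_x(u_{n+1}(x))$. Let $u$ be its restriction to $E$.

If $v$ is another solution and $x\in E$, then
\[
|u(x)-v(x)|\leq\CS\la^{j_n}|u(T^nx)-v(T^nx)|,
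\]
and $j_n\to\infty$. Thus $v(x)=u(x)$ whenever $v(T^nx)$ has a bounded subsequence. If $v$ is bounded, this holds for all $x\in E$. If $v$ is measurable, it holds $\mu$-a.e., by Poincar\'e recurrence to the sets $\{|v|\leq M\}$, $M=1,2,\dots$.
\end{proof}

\section{Proof of Theorem \ref{holder}}

Call a non-trivial compact interval $I\subset\RR$ \emph{regular} if $u$, viewed as a periodic function, extends from $I\cap E$ to an $\al$-H\"older function on $I$. We find one regular interval and then push it forward.

\begin{Lem}\label{local}
If $|U_{x_0}|=0$ for some $x_0\in R_P$, then there is a regular interval.
\end{Lem}

\begin{proof}
Every point has two \emph{sides}, left and right. The map $T$ acts on sides, since it takes small one-sided neighbourhoods homeomorphically onto one-sided neighbourhoods. By \eqref{inv}, if $u$ has a limit from one side, then it has a limit from the image of that side. The orbit of a side of $x_0$ ends among the finitely many sides of points of $P$. Hence $u$ has a limit $c$ from a periodic side of some $p\in P$.

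Put $L=2\CS$. Choose a multiple $m$ of the period of this side so large that $\tau=\theta^m$ satisfies $L\tau^\al<1$. Let $J$ be a short compact interval on this side, with endpoint $p$. Then $T^m$ has a $\tau$-Lipschitz inverse branch $\w:J\to J$ fixing $p$. Writing $F_x=g^m_{\w x}$, we have
\[
u(x)=F_x(u(\w x))\quad(x\in J\cap E),\qquad F_p=\id .
\]
By (H2) and (H4), if $J$ is short enough then
\begin{equation}\label{F}
|F_x(t)-F_y(t')|\leq C|x-y|^\al+L|t-t'|\qquad(x,y\in J,\ |t|,|t'|\leq\|u\|_\infty)
\end{equation}
for some constant $C$.

We use \eqref{F} twice. First, for $x\in J\cap E$, taking $y=p$ and $t=t'=u(\w x)$ gives
\[
|u(x)-u(\w x)|\leq C|x-p|^\al .
\]
Apply this at $\w^nx,\w^{n+1}x,\dots$ and sum. As $u(\w^ix)\to c$, we get $|u(\w^nx)-c|=O(\tau^{n\al})$. Since $L\tau^\al<1$, it follows that $L^n|u(\w^nx)-u(\w^ny)|\to0$ for all $x,y\in J\cap E$.

Second, taking $t=u(\w x)$ and $t'=u(\w y)$ gives
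\[
|u(x)-u(y)|\leq C|x-y|^\al+L|u(\w x)-u(\w y)| .
\]
By Lemma~\ref{iterate}, $|u(x)-u(y)|\leq C(1-L\tau^\al)^{-1}|x-y|^\al$ on $J\cap E$. So $J$ is regular.
\end{proof}

For the rest of this section $T$ denotes a lift of the base map to $\RR$.

\begin{Lem}\label{spread}
If $I$ is regular then so is $TI$.
\end{Lem}

\begin{proof}
Let $\bar u$ be the H\"older extension of $u$ to $I$. Then $f(x)=g_x(\bar u(x))$ is $\al$-H\"older on $I$ and equals $u(Tx)$ on $I\cap E$. Cut $I$ into consecutive compact intervals $I_1,\dots,I_k$ on which $T$ is monotone. Then $f\circ(T|_{I_i})^{-1}$ is an $\al$-H\"older extension of $u$ to $TI_i$.

We glue these extensions one at a time. Let $a$ be the common endpoint of $I_i$ and $I_{i+1}$. The intervals $T(I_1\cup\dots\cup I_i)$ and $TI_{i+1}$ meet in an interval containing $Ta$. If this is the single point $Ta$, then both extensions take the value $f(a)$ there. Otherwise they agree on it because $E$ is dense. In either case they combine to give an $\al$-H\"older function on the union.
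\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
As $R_P$ is dense, the three cases exclude one another. Suppose that (2) fails, and let $J$ be the regular interval of Lemma~\ref{local}. Some image $T^NJ$ has length at least $1$, so by Lemma~\ref{spread} some interval $[z,z+1]$ is regular.

If the extension of $u$ takes the same value at $z$ and $z+1$, then (1) holds. If not, then $u$ jumps at every point of $z+\ZZ$, so the regular interval $T[z,z+1]$ has no such point in its interior. It therefore lies in an integer translate of $[z,z+1]$, and (3) holds.
\end{proof}

\section{Proof of Theorem \ref{smooth}}

\begin{proof}[Proof of Theorem \ref{smooth}]
As $g$ is $C^1$, (H2) holds with $\al=1$. Case (3) of Theorem~\ref{holder} is impossible, since a lift of $T$ now increases the length of every interval. So we may assume that $U$ is the graph of a Lipschitz function $u$ on $X$, which satisfies \eqref{inv} everywhere by continuity.

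Fix $p\in P$, let $\w$ be the local inverse of $T^{\ell(p)}$ fixing $p$, and put $F(x,t)=g^{\ell(p)}_{\w x}(t)$. Both $\w$ and $F$ are $C^{r+\beta}$, and near $p$ we have
\begin{equation}\label{loc}
u(x)=F(x,u(\w x)).
\end{equation}
The continuous function $b(x)=\partial_tF(x,u(\w x))$ has $b(p)=1$, by (H1), and $|\w'|\leq\theta$. Hence there are $L\in(0,1)$ and a compact interval $J$ centred at $p$ such that $\w J\subset J$ and $|b\,\w'|\leq L$ on $J$.

Let $1\leq k\leq r$. Suppose that $u$ is $C^{k-1}$ on $J$ and that $u^{(k-1)}$ is Lipschitz; we know this for $k=1$. Let $A$ be the set of $x\in J$ such that $v=u^{(k)}$ exists at $\w^nx$ for all $n\geq0$. Then $A$ has full measure in $J$, $\w A\subset A$, and $v$ is bounded on $A$. Differentiating \eqref{loc} $k$ times gives
\[
v(x)=a_k(x)+b_k(x)\,v(\w x)\quad(x\in A),\qquad b_k=b\,(\w')^k,\quad |b_k|\leq L .
\]
Here $a_k$ is a polynomial in the derivatives of order at most $k$ of $\w$ at $x$ and of $F$ at $(x,u(\w x))$, and in the $u^{(i)}(\w x)$ with $i<k$. Thus $a_k$ and $b_k$ are continuous on $J$. They are Lipschitz if $k<r$, and $\beta$-H\"older if $k=r$ and $\beta>0$.

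Let $\eta$ be the modulus of continuity of $a_k$ plus $\sup_A|v|$ times that of $b_k$. Then
\[
|v(x)-v(y)|\leq\eta(|x-y|)+L|v(\w x)-v(\w y)|\qquad(x,y\in A).
\]
As $v$ is bounded and $L<1$, Lemma~\ref{iterate} gives $|v(x)-v(y)|\leq\eta(|x-y|)/(1-L)$. So $v$ extends to $J$ with this modulus of continuity, and the Lipschitz function $u^{(k-1)}$ is a primitive of the extension. If $k<r$, this shows that $u$ is $C^k$ with $u^{(k)}$ Lipschitz, and the induction continues. When $k=r$, it shows that $u$ is $C^{r+\beta}$ on $J$.

Finally, some iterate $T^N$ maps the interior of $J$ onto $X$. It is a local $C^{r+\beta}$ diffeomorphism and $u(T^Nx)=g^N_x(u(x))$, so $u$ is $C^{r+\beta}$ on $X$.
\end{proof}

\end{document}
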